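\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Z{\mathbb Z}
\def\Q{\mathbb Q}\def\F{\mathscr F}\def\M{\mathscr M}\def\G{\mathscr G}
\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Diffeomorphism Flows for SDEs with Singular Coefficients:
the Optimal Modulus of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Combining Zvonkin's transform with chaining, we find exactly how much continuity
makes a non-degenerate SDE generate a flow of $C^1$-diffeomorphisms. It is enough
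that the drift and the gradient of the noise coefficient have a modulus of
continuity $\varphi$ with
$\int_0^{1/2}\frac{\varphi(r)}{r\sqrt{\log(1/r)}}\d r<\infty$, which is weaker than
the Dini condition. Whenever this integral diverges, some bounded time independent
drift with modulus $\varphi$ and additive noise produces a flow that is almost
surely nowhere locally Lipschitz at every positive time. Both statements hold in
all dimensions.
\end{abstract}

\section{Introduction}

Non-degenerate noise turns an ODE with a rough vector field into a well-posed
equation \cite{Zv,Ve}. How smoothly the solution depends on its starting point is a
basic question in this theory, with applications to transport equations and to
Bismut type formulas; see for instance \cite{FGP,FF,MNP,XXZZ,HSW}.

Two kinds of answers are known. The first gives classical differentiability. The
flow consists of $C^1$-diffeomorphisms if the coefficients are $C^{1,\alpha}$
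\cite{Ku}. For additive noise, Flandoli, Gubinelli and Priola \cite{FGP} proved that
a H\"older continuous drift suffices, and Wei, Lv and Wang \cite{WLW} relaxed this
to conditions of Dini type. The Dini condition $\int_0^1\varphi(r)r^{-1}\d r<\infty$
appears because it makes the second derivatives of Zvonkin's transform bounded; see
also \cite{W16,HSW,WHLY} for its use in related problems. The second kind of answer
needs no continuity. For a bounded measurable drift the flow lies in
$W^{1,p}_{loc}$ for all $p<\infty$ \cite{MNP,FF,XXZZ}, and has an almost Lipschitz
modulus \cite{Re}. For drifts of negative regularity even pathwise uniqueness can
fail \cite{HR}.

These results leave the following problem open. {\it Is the flow $C^1$, or at least
locally Lipschitz, for every bounded continuous drift? If not, which moduli of
continuity guarantee that it is?} We answer the first question in the negative and
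the second by a necessary and sufficient condition. As far as we know, there was
neither a counterexample nor a sufficient condition on the modulus weaker than
Dini's.

We start from the scheme of Huang, Song and Wang \cite{HSW}: remove the singular
drift by Zvonkin's transform, differentiate the transformed equation, and study the
resulting linear SDE. In \cite{HSW} the Dini condition bounds the coefficients of
this linear equation, and the derivative is taken in mean square. Here these
coefficients may be unbounded. We show that they nevertheless inherit the modulus of
the drift, without loss, in an $L^p$ sense. This gives Gaussian tails for the
increments of the stopped Jacobian, and chaining then yields its pathwise
continuity.

Fix $T>0$ and consider the SDE on $\R^d$
\begin{equation}\label{E1}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t,\qquad t\in[0,T],
\end{equation}
where $W_t$ is a $d$-dimensional Brownian motion on a filtered probability space
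$(\Omega,\F,\{\F_t\},\P)$ satisfying the usual conditions, and
$b:[0,T]\times\R^d\to\R^d$, $\sigma:[0,T]\times\R^d\to\R^d\otimes\R^d$ are
measurable. We write $X_t(x)$ for the solution with $X_0=x$, and $X_{s,t}(x)$ for
the solution started from $x$ at time $s$.

\begin{defn}
\begin{enumerate}
\item[(1)] We say that \eqref{E1} generates a flow of homeomorphisms if $X$ has a
version such that a.s.\ $(t,x)\mapsto X_t(x)$ is continuous and every $X_t$ is a
homeomorphism of $\R^d$.
\item[(2)] It generates a flow of $C^1$-diffeomorphisms if moreover a.s.\ every
$X_t$ is a $C^1$-diffeomorphism and $(t,x)\mapsto\nabla X_t(x)$ is continuous.
\end{enumerate}
\end{defn}

Section 2 contains the main result, and Section 3 its proof.

\section{The main result}

Let $\M$ be the class of continuous, non-decreasing and concave functions
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0<\varphi(1)$. Every bounded
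uniformly continuous function has a modulus of continuity in $\M$. For
$\varphi\in\M$ we have
\begin{equation}\label{CON}
\varphi(\lambda r)\le(1\vee\lambda)\varphi(r),\qquad
1\wedge r\le\varphi(r)/\varphi(1),\qquad \lambda,r\ge0.
\end{equation}
Define
$$
I(\varphi):=\int_0^{1/2}\frac{\varphi(r)}{r\sqrt{\log(1/r)}}\,\d r .
$$
Matrices carry the operator norm $\|\cdot\|$. For $\varphi\in\M$ we introduce the
following assumption.

\begin{enumerate}
\item[$({\bf H}_\varphi)$] Each $\sigma_t$ is $C^1$ and invertible, and there is a
constant $K$ such that for all $t\in[0,T]$ and $x,y\in\R^d$,
\begin{align}
&|b_t(x)|+\|\sigma_t(x)\|+\|\sigma_t(x)^{-1}\|+\|\nabla\sigma_t(x)\|\le K,\label{H1}\\
&|b_t(x)-b_t(y)|+\|\nabla\sigma_t(x)-\nabla\sigma_t(y)\|\le K\varphi(|x-y|).\label{H2}
\end{align}
\end{enumerate}
Under \eqref{H1}, the equation \eqref{E1} has a pathwise unique strong solution
\cite{Ve,XXZZ}.

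\begin{exa}
If $\varphi(r)=(\log\frac1r)^{-\gamma}$ near $0$, the Dini condition means
$\gamma>1$, while $I(\varphi)<\infty$ means $\gamma>\frac12$. If
$\varphi(r)=(\log\frac1r)^{-1/2}(\log\log\frac1r)^{-\beta}$ near $0$, then
$I(\varphi)<\infty$ if and only if $\beta>1$. In particular,
$\int_0^1\varphi(r)^2r^{-1}\d r<\infty$ does not imply $I(\varphi)<\infty$.
\end{exa}

When $\sigma={\rm Id}$, the function $v_t:=v_0\circ X_t^{-1}$ is the solution by
characteristics of the stochastic transport equation
$\d v_t+\<b_t,\nabla v_t\>\d t+\<\nabla v_t,\circ\,\d W_t\>=0$; see \cite{FGP,MNP}.

\begin{thm}\label{T}
Let $d\ge1$ and $\varphi\in\M$.
\begin{enumerate}
\item[$(1)$] If $I(\varphi)<\infty$ and $({\bf H}_\varphi)$ holds, then \eqref{E1}
generates a flow of $C^1$-diffeomorphisms.
\item[$(2)$] If $I(\varphi)=\infty$, there are time independent coefficients
satisfying $({\bf H}_\varphi)$ for which \eqref{E1} generates a flow of
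homeomorphisms with the following property: a.s., for every $t\in(0,T]$, neither
$X_t$ nor $X_t^{-1}$ is Lipschitz on any non-empty open set. There is such an
example with $\sigma={\rm Id}$, and another one with $b=0$.
\item[$(3)$] Let $\sigma={\rm Id}$. In the situation of $(1)$, a.s.\
$v_t\in C^1(\R^d)$ for all $v_0\in C^1(\R^d)$ and $t\in[0,T]$. For the drift
constructed in $(2)$, a.s.\ $v_t$ fails to be locally Lipschitz for every
non-constant $v_0\in C^1(\R^d)$ and every $t\in(0,T]$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} Every Dini modulus has $I(\varphi)<\infty$, so (1) covers
all bounded H\"older and Dini drifts, with multiplicative noise. By (2), the
$W^{1,p}_{loc}$ regularity in \cite{MNP,FF,XXZZ} does not extend to $p=\infty$, even
for a uniformly continuous periodic drift on the line. Necessity in (2) refers to
the whole class $({\bf H}_\varphi)$. A particular discontinuous drift may still
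generate a $C^1$ flow \cite{At}.

\paragraph{Remark 2.2.} Non-degeneracy is used only for pathwise uniqueness and for
Lemma \ref{L2} below. Suppose instead that $b,\sigma$ are bounded, and that
$\nabla b,\nabla\sigma$ are bounded with modulus $K\varphi$. Then Lemma \ref{L2}
follows from the BDG and Gronwall inequalities for the linear equation of
$\nabla X$. So in Kunita's theorem for bounded, possibly degenerate coefficients,
$C^{1,\alpha}$ can be replaced by $I(\varphi)<\infty$, and the example with $b=0$
shows that this is optimal. Also, since no regularity in time is required, (1)
applies to the decoupled form of a distribution dependent SDE as soon as the
coefficients with frozen law satisfy $({\bf H}_\varphi)$.

\paragraph{Remark 2.3.} The integral $I(\varphi)$ is the classical one from the
continuity theory of Gaussian processes \cite{Du,MS}. Gaussian tails for additive
functionals of $\nabla b$ go back to Davie \cite{Da}, and Lemma \ref{L3} is a case
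of the quantitative John--Nirenberg inequality of L\^e \cite{Le}. The proof of (2)
borrows the second moment method for exponential martingales from the theory of
multiplicative chaos \cite{Ka}.

\section{Proof of Theorem \ref{T}}

For a process $Z$ we write $Z^*$ for the supremum of its norm over the time
interval under consideration, and $\|\cdot\|_m$ denotes the norm of $L^m(\P)$.

\subsection{Proof of Theorem \ref{T}(1)}

Until the end of the proof of Lemma \ref{L4}, we assume in addition to
$({\bf H}_\varphi)$ that $b_t,\sigma_t\in C_b^\infty$ uniformly in $t$. Then
$X_{s,t}$ is a flow of smooth diffeomorphisms with independent increments
\cite[Chapter 4]{Ku}, and we put $J_{s,t}:=\nabla X_{s,t}$. The constants $C$ depend
only on $d,K,T,\varphi$ and on the order of the moment considered. They do not
depend on the extra smoothness.

We recall two standard estimates on the time interval $[0,1]$. Let $p=2d+2$ and
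$$
\tn{g}:=\sup_{z\in\R^d}\Big(\int_0^1\!\!\int_{|x-z|\le1}|g_t(x)|^p\,\d x\,\d t\Big)^{1/p},
\qquad [u]:=\|\nabla u\|_\infty+\tn{\nabla^2u}.
$$
Assume \eqref{H1} on $[0,1]$ and put $a=\sigma\sigma^*$. If $u$ is Lipschitz in $t$
and $C_b^\infty$ in $x$ uniformly in $t$, then
\begin{equation}\label{MR}
\partial_tu+\tfrac12{\rm Tr}(a\nabla^2u)+f=0,\ \ u_1=0
\qquad\Longrightarrow\qquad [u]\le C\tn{f}.
\end{equation}
For all $x\in\R^d$, all measurable $g$ and all stopping times $\tau\le1$,
\begin{equation}\label{KR}
\E\Big(\int_\tau^1|g_t(X_t(x))|^2\d t\,\Big|\,\F_\tau\Big)\le C\tn{g}^2 .
\end{equation}
The first is the localized parabolic $L^p$ estimate, combined with the Sobolev
embedding for $p>d+2$. The second is Krylov's estimate for $|g|^2$ in the localized
space $L^{d+1}$. See \cite{Kr80,Kr07}, and \cite{XXZZ} for the localized forms.

\begin{lem}\label{L1}
In the setting of \eqref{KR}, for $m\ge2$ and any continuous adapted process $Z$,
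$$
\Big\|\Big(\int_0^1|g_t(X_t(x))|^2|Z_t|^2\d t\Big)^{1/2}\Big\|_m
\le C\tn{g}\,\|Z^*\|_m .
$$
\end{lem}

\begin{proof}
Let $A_t=\int_0^t|g_r(X_r(x))|^2\d r$ and $S_t=\sup_{r\le t}|Z_r|^2$. For any
stopping time $\tau\le1$,
$$
\int_\tau^1S_t\,\d A_t=S_\tau(A_1-A_\tau)+\int_\tau^1(A_1-A_t)\,\d S_t .
$$
By \eqref{KR}, the optional projection of $A_1-A_t$ is at most $C\tn{g}^2$. Hence
$\E(\int_\tau^1S_t\d A_t|\F_\tau)\le C\tn{g}^2\E(S_1|\F_\tau)$. Garsia's lemma
\cite[VI.99]{DM} turns this into
$\|\int_0^1S_t\d A_t\|_{m/2}\le\frac m2C\tn{g}^2\|S_1\|_{m/2}$.
\end{proof}

The next lemma shows that, in mean square, the Jacobian has the modulus of
continuity of the drift.

\begin{lem}\label{L2}
Let $m=4d$. There is $\delta_0\in(0,1]$, depending only on $d,K,\varphi$, such that
for $0\le s<t\le T$ with $t-s\le\delta_0$ and all $x,y\in\R^d$,
\begin{align}
\Big\|\sup_{r\in[s,t]}\|J_{s,r}(x)-{\rm Id}\|\Big\|_m&\le C\sqrt{t-s},\label{J1}\\
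\Big\|\sup_{r\in[s,t]}\|J_{s,r}(x)-J_{s,r}(y)\|\Big\|_2
&\le C\sqrt{t-s}\;\varphi(|x-y|).\label{J2}
\end{align}
\end{lem}

\begin{proof}
a) {\it Scaling.} Let $\vv=\sqrt{t-s}\le1$. The process
$\vv^{-1}X_{s,s+\vv^2r}(\vv x)$, $r\in[0,1]$, has Jacobian
$J_{s,s+\vv^2r}(\vv x)$. It solves \eqref{E1} with coefficients
$\vv b_{s+\vv^2r}(\vv\,\cdot)$, $\sigma_{s+\vv^2r}(\vv\,\cdot)$ and a rescaled
Brownian motion. In this proof we denote these rescaled objects again by
$X,J,b,\sigma,W$. They satisfy \eqref{H1}. With $D_vg:=g(\cdot+v)-g$, it follows
from \eqref{CON}--\eqref{H2} that
\begin{equation}\label{SC}
\begin{split}
&|b|+\|\nabla\sigma\|\le C\vv,\qquad
|D_vb|+\|D_v\nabla\sigma\|\le C\vv\varphi(\vv|v|),\\
&\|D_v\sigma\|+\|D_va\|\le C\varphi(\vv|v|).
\end{split}
\end{equation}
We have to prove, for small $\vv$ and $\rho:=|x-y|>0$, that
$$
\|(J(x)-{\rm Id})^*\|_m\le C\vv,\qquad
\|(J(x)-J(y))^*\|_2\le C\vv\varphi(\vv\rho).
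$$

b) {\it Zvonkin's transform.} The function
$u_t(x):=\E\int_t^1b_r(X_{t,r}(x))\d r$ has the regularity required in \eqref{MR},
and
$$
\partial_tu+\tfrac12{\rm Tr}(a\nabla^2u)+(\nabla\theta)b=0,\qquad u_1=0,\qquad
\text{where }\theta_t(x):=x+u_t(x).
$$
By \eqref{MR}, $[u]\le C\vv(1+[u])$. So for small $\vv$ we have $[u]\le C\vv$ and
$\|\nabla u\|_\infty\le\frac12$. Next, $D_vu$ solves the equation in \eqref{MR}
with
$$
f=(\nabla D_vu)b+\nabla\theta(\cdot+v)D_vb
+\tfrac12{\rm Tr}\big(D_va\,\nabla^2u(\cdot+v)\big).
$$
Hence $[D_vu]\le C\vv[D_vu]+C\vv\varphi(\vv|v|)$, and for small $\vv$,
\begin{equation}\label{DU}
[D_vu]\le C\vv\varphi(\vv|v|),\qquad v\in\R^d.
\end{equation}
Let $\sigma^k$ be the columns of $\sigma$, and define $G=(G^k)_{k\le d}$ by
$$
G^k:=\nabla\big((\nabla\theta)\sigma^k\big)(\nabla\theta)^{-1}
=\big(\nabla_{\sigma^k}\nabla u+(\nabla\theta)\nabla\sigma^k\big)(\nabla\theta)^{-1}.
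$$
Each summand is a product of bounded factors and one factor $\nabla^2u$ or
$\nabla\sigma$, whose norm $\tn{\cdot}$ is at most $C\vv$. Thus \eqref{SC} and
\eqref{DU} give $\tn{G}\le C\vv$ and $\tn{D_vG}\le C\vv\varphi(\vv|v|)$. Let
$G^\rho$ be the convolution of $G$ in space with a standard mollifier supported in
the ball of radius $\rho$. By Minkowski's inequality,
\begin{equation}\label{GG}
\tn{G-G^\rho}+\rho\,\tn{\nabla G^\rho}\le C\vv\varphi(\vv\rho).
\end{equation}

c) {\it The linearized equation.} It\^o's formula gives
$\d\theta_t(X_t)=\{(\nabla\theta_t)\sigma_t\}(X_t)\d W_t$. Differentiating in the
initial point, we see that $V_t(x):=\nabla\theta_t(X_t(x))J_t(x)$ solves
\begin{equation}\label{V}
V_t(x)=\nabla\theta_0(x)+\sum_{k=1}^d\int_0^tG^k_r(X_r(x))V_r(x)\,\d W^k_r .
\end{equation}
All moments of $V^*$ are finite by smoothness. The BDG inequality and Lemma
\ref{L1} yield $\|(V-V_0)^*\|_m\le C\vv\|V^*\|_m$, so that
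$\|(V-V_0)^*\|_m\le C\vv$ for small $\vv$. Since $\|\nabla u\|_\infty\le C\vv$, this
proves \eqref{J1}. In particular, $V^*$ and $J^*$ are bounded in $L^4(\P)$,
uniformly in the initial point.

Let $U=V(x)-V(y)$ and $x_\lambda=x+\lambda(y-x)$. By \eqref{V},
\begin{align*}
U_t={}&\nabla u_0(x)-\nabla u_0(y)+\sum_k\int_0^tG_r^k(X_r(x))U_r\,\d W_r^k\\
&+\sum_k\int_0^t\big\{G_r^k(X_r(x))-G_r^k(X_r(y))\big\}V_r(y)\,\d W_r^k .
\end{align*}
The norm of the difference in braces is at most
$$
|G_r-G_r^\rho|(X_r(x))+|G_r-G_r^\rho|(X_r(y))
+\rho\int_0^1|\nabla G^\rho_r|(X_r(x_\lambda))\,\|J_r(x_\lambda)\|\,\d\lambda .
$$
We apply Doob's inequality, and then Lemma \ref{L1} with exponent $2$ and with
$Z=U$, $Z=V(y)$ and $Z=\|J(x_\lambda)\|\|V(y)\|$. By \eqref{DU} and \eqref{GG},
$$
\|U^*\|_2\le C\vv\|U^*\|_2+C\vv\varphi(\vv\rho).
$$
So $\|U^*\|_2\le C\vv\varphi(\vv\rho)$ for small $\vv$. Finally,
$J=(\nabla\theta(X))^{-1}V$, and \eqref{DU} and \eqref{CON} imply
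$$
\|J_t(x)-J_t(y)\|\le2\|U_t\|
+C\vv\varphi(\vv\rho)\Big(1+\frac{|X_t(x)-X_t(y)|}{\rho}\Big)\|V_t(y)\| .
$$
As $|X_t(x)-X_t(y)|\le\rho\int_0^1\|J_t(x_\lambda)\|\d\lambda$, the $L^4$ bounds
give \eqref{J2}.
\end{proof}

The factor $\sqrt{t-s}$ in \eqref{J2} allows us to pass from second moments to
Gaussian tails.

\begin{lem}\label{L3}
Let $A$ be a continuous adapted matrix valued process on $[s,s+\delta]$, and let
$\kappa>0$ be such that
$$
\E\Big(\sup_{r\in[t,t']}\|A_r-A_t\|\,\Big|\,\F_t\Big)\le\kappa\sqrt{t'-t},
\qquad s\le t<t'\le s+\delta .
$$
Then $\P\big((A-A_s)^*>\lambda\kappa\sqrt\delta\big)\le c_1\e^{-c_2\lambda^2}$ for
all $\lambda>0$, with universal constants $c_1,c_2>0$.
\end{lem}

\begin{proof}
Fix $t<t'$ and put $\beta=\kappa\sqrt{t'-t}$. For any stopping time $\tau$ with
values in $[t,t']$ we have
$\E(\sup_{r\in[\tau,t']}\|A_r-A_\tau\|\,|\F_\tau)\le\beta$. This is clear when
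$\tau$ takes finitely many values, and follows in general by approximation from
above and Fatou's lemma. Let $\tau_0=t$ and
$$
\tau_{k+1}=\inf\{r\in[\tau_k,t']:\|A_r-A_{\tau_k}\|\ge2\beta\},\qquad
\inf\emptyset=\infty .
$$
By Markov's inequality, $\P(\tau_k<\infty|\F_t)\le2^{-k}$. On $\{\tau_k=\infty\}$
we have $\sup_{r\in[t,t']}\|A_r-A_t\|\le2k\beta$. Therefore
$$
\E\Big(\exp\Big[\frac1{4\beta}\sup_{r\in[t,t']}\|A_r-A_t\|\Big]\,\Big|\,\F_t\Big)
\le\sum_{k\ge1}2^{-k}\e^{k/2}\le5 .
$$
Dividing $[s,s+\delta]$ into $n$ equal parts and conditioning successively, we get
$\E\exp[\sqrt n(A-A_s)^*/(4\kappa\sqrt\delta)]\le5^n$. For $\lambda\ge8$ take
$n=\lfloor\lambda^2/64\rfloor$. The probability in question is then at most
$5^n\e^{-\lambda\sqrt n/4}\le(5\e^{-2})^n$, and $5\e^{-2}<1$.
\end{proof}

For $z\in\Z^d$ let $Q_z=z+[-1,1]^d$. Given an interval
$[s,s+\delta]\subset[0,T]$, define
\begin{align*}
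&\Omega_{s,z}:=\Big\{\sup_{t\in[s,s+\delta]}\ \sup_{x\in Q_z}
\|J_{s,t}(x)-{\rm Id}\|<\tfrac12\Big\},\\
&w_{s,z}(r):=\sup_{t\in[s,s+\delta]}\ \sup_{x,y\in Q_z,\,|x-y|\le r}
\|J_{s,t}(x)-J_{s,t}(y)\| .
\end{align*}

\begin{lem}\label{L4}
Let $I(\varphi)<\infty$, $\delta\le\delta_0$ and $r_j=2^{-2^j}$. Then
$\sum_{i\ge0}2^{i/2}\varphi(r_i)<\infty$, and
$$
\P(\Omega_{s,z}^c)\le C\delta^2,\qquad
\E\big[1_{\Omega_{s,z}}w_{s,z}(r_j)\big]\le C\sum_{i\ge j}2^{i/2}\varphi(r_i),
\quad j\ge0 .
$$
\end{lem}

\begin{proof}
The part of $I(\varphi)$ over $[r_{i+1},r_i]$ is at least a constant times
$2^{i/2}\varphi(r_{i+1})$, so the series converges. Let
$$
\tau=(s+\delta)\wedge\inf\Big\{t\ge s:\sup_{x\in Q_z}
\|J_{s,t}(x)-{\rm Id}\|\ge\tfrac12\Big\},\qquad Z_t(x)=J_{s,t\wedge\tau}(x).
$$
On $Q_z$ we have $\|Z_t\|\le\frac32$ and $\|Z_t^{-1}\|\le2$. For distinct
$x,y\in Q_z$ put $A_t=Z_t(y)^{-1}Z_t(x)$. This process is constant after $\tau$. On
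$\{t<\tau\}$, the chain rule gives for $r\ge t$
$$
A_r-A_t=Z_r(y)^{-1}\big\{J_{t,r\wedge\tau}(X_{s,t}(x))
-J_{t,r\wedge\tau}(X_{s,t}(y))\big\}Z_t(x),
$$
and moreover $|X_{s,t}(x)-X_{s,t}(y)|\le\frac32|x-y|$. The field
$(J_{t,r})_{r\ge t}$ is independent of $\F_t$. So by \eqref{J2} and \eqref{CON},
Lemma \ref{L3} applies with $\kappa=C\varphi(|x-y|)$. Since
$Z(x)-Z(y)=Z(y)(A-A_s)$, we obtain
\begin{equation}\label{SG}
\P\Big((Z(x)-Z(y))^*>C\lambda\sqrt\delta\,\varphi(|x-y|)\Big)
\le c_1\e^{-c_2\lambda^2},\qquad\lambda>0 .
\end{equation}

Let $Q^i=Q_z\cap r_i\Z^d$; these grids increase with $i$. Let $\xi_i$ be the maximum
of $(Z(x)-Z(y))^*$ over $x\in Q^{i+1}$, $y\in Q^i$ with $|x-y|\le2\sqrt d\,r_i$.
There are at most $\e^{C2^i}$ such pairs, so \eqref{SG} and a union bound give
$\|\xi_i\|_4\le C\sqrt\delta\,2^{i/2}\varphi(r_i)$. Approximating $x$ and $y$ by
their nearest points in $Q^i$, $i\ge j$, and using the continuity of $Z$, we get
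$$
\sup_{x,y\in Q_z,\,|x-y|\le r_j}(Z(x)-Z(y))^*\le3\sum_{i\ge j}\xi_i .
$$
As $\tau=s+\delta$ on $\Omega_{s,z}$, this proves the second estimate. The case
$j=0$, together with \eqref{J1} at the point $z$, also shows that
$$
\Big\|\sup_{x\in Q_z}(Z(x)-{\rm Id})^*\Big\|_4\le C\sqrt\delta .
$$
On $\Omega_{s,z}^c$ this supremum is at least $\frac12$, so the first estimate
follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T}(1)$]
Let $b^n,\sigma^n$ be mollifications of $b,\sigma$ in space. They converge
uniformly, and for large $n$ they satisfy $({\bf H}_\varphi)$ with $2K$ in place of
$K$. Let $X^n$ be the corresponding flows and $J^n=\nabla X^n$. For each $x$,
\begin{equation}\label{ST}
(X^n(x)-X(x))^*\to0\quad\text{in probability}.
\end{equation}
Indeed, the laws of $(X^n(x),X^l(x),W)$ are tight. Every limit point as
$n,l\to\infty$ consists of two solutions of \eqref{E1} driven by the same Brownian
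motion, and these coincide by pathwise uniqueness. So \eqref{ST} follows from
\cite[Lemma 1.1]{GK}.

By \eqref{J1}, the chain rule and the independence of increments,
$\|J^n(x)^*\|_m\le C$ on $[0,T]$. Also $\|(X^n(x)-x)^*\|_m\le C$, because the
coefficients are bounded. Since $m>d$, the Sobolev embedding yields
\begin{equation}\label{PR}
\E\sup_{t\le T}\ \sup_{x\in Q_z}|X^n_t(x)-x|^m\le C,\qquad z\in\Z^d .
\end{equation}

Fix $R>1$ and $\eta>0$, and let $B_R=\{|x|\le R\}$. By \eqref{PR} there is $R'$ such
that, for each $n$, with probability at least $1-\eta$ we have
$X^n_t(B_R)\subset B_{R'}$ for all $t\le T$. Let $\delta=T/q$ and $t_i=i\delta$. Let
$\Omega^n$ be the intersection of this event with the events $\Omega_{t_i,z}$ for
$X^n$, where $0\le i<q$ and $|z|\le R'+\sqrt d$. By Lemma \ref{L4} we can fix $q$,
independently of $n$, so large that $\P(\Omega^n)\ge1-2\eta$.

On $\Omega^n$, for $x\in B_R$ and $t\in[t_i,t_{i+1}]$, each factor in
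$$
J_t^n(x)=J^n_{t_i,t}(X^n_{t_i}(x))\,J^n_{t_{i-1},t_i}(X^n_{t_{i-1}}(x))\cdots
J^n_{0,t_1}(x)
$$
is within $\frac12$ of the identity. Hence
\begin{equation}\label{BD}
\|J^n_t(x)\|\vee\|J^n_t(x)^{-1}\|\le2^q\quad\text{on }\Omega^n,
\qquad (t,x)\in[0,T]\times B_R .
\end{equation}
If $x,y\in B_R$ and $|x-y|\le r\le2^{-q-1}$, then on $\Omega^n$ the points
$X^n_{t_i}(x)$ and $X^n_{t_i}(y)$ are at distance at most $2^qr$ and lie in a common
cube $Q_z$ with $|z|\le R'+\sqrt d$. Thus, on $\Omega^n$,
$$
w^n(r):=\sup_{t\le T}\ \sup_{x,y\in B_R,\,|x-y|\le r}\|J^n_t(x)-J^n_t(y)\|
\le2^q\sum_{i,z}w_{t_i,z}(2^qr).
$$
By Lemma \ref{L4}, $\sup_n\E[1_{\Omega^n}w^n(r)]\to0$ as $r\to0$.

Since $\eta$ is arbitrary, \eqref{ST} and \eqref{BD} show that $X^n$ is Cauchy in
probability for the uniform norm on $[0,T]\times B_R$. For $r\le1$, Taylor's formula
gives
$$
\sup_{[0,T]\times B_{R-1}}\|J^n-J^l\|
\le\frac2r\sup_{[0,T]\times B_R}|X^n-X^l|+w^n(r)+w^l(r).
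$$
Letting first $n,l\to\infty$ and then $r\to0$, we see that $J^n$ is Cauchy in
probability too. So $X$ has a version for which $X_t(x)$ and $\nabla X_t(x)$ are
jointly continuous. By \eqref{BD}, a.s.\ $\nabla X_t(x)$ is invertible for all
$(t,x)$.

Finally, \eqref{PR} holds for $X$ by Fatou's lemma. As
$\sum_{z\ne0}|z|^{-m}<\infty$, the Borel--Cantelli lemma gives
$\inf_{t\le T}|X_t(x)|\to\infty$ as $|x|\to\infty$, a.s. So every $X_t$ is a proper
local diffeomorphism of $\R^d$, and hence a diffeomorphism by Hadamard's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{T}(2)}

Let $I(\varphi)=\infty$. We first work in dimension one, and begin with the
construction of the drift. Put
$$
N_j=2^{400^j},\qquad \nu_j=N_j^{200},\qquad L_j=\log\nu_j,\qquad
\varphi_j=\varphi(1/\nu_j).
$$
Note that $\nu_{j-1}=N_j^{1/2}$ and $\sqrt{L_{j+1}}=20\sqrt{L_j}$. For $j\ge1$ let
$$
\alpha_j=\min\big\{\varphi_j-\varphi_{j+1},\,L_j^{-1/2}\big\}\,
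1_{\{\varphi_j\ge\nu_j^{-1/2}\}},\qquad f_j(x)=\sin(\nu_j\sin x),
$$
and define
$$
f=\sum_{j\ge1}\alpha_jf_j .
$$

\begin{lem}\label{L5}
The function $f$ is odd, $2\pi$-periodic and bounded by $1$. Moreover,
$|f(x)-f(y)|\le5\varphi(|x-y|)$ and $\sum_j\alpha_j\sqrt{L_j}=\infty$.
\end{lem}

\begin{proof}
The first sentence is clear. Let $r=|x-y|>0$, and let $j\ge1$ be the smallest index
with $\nu_jr\ge1$. The terms with $i\ge j$ contribute at most
$2\sum_{i\ge j}\alpha_i\le2\varphi_j\le2\varphi(r)$ to $|f(x)-f(y)|$. Let $k$ be the
largest index below $j$ with $\alpha_k>0$, if there is one. Then
$\varphi_k\nu_k\ge\nu_k^{1/2}\ge\nu_{k-1}$, and $r\nu_k\varphi_k\le\varphi(r)$ by
concavity. So the remaining terms contribute at most
$$
r\sum_{i\le k}\alpha_i\nu_i\le r(\varphi_k\nu_k+2\nu_{k-1})\le3\varphi(r).
$$

The part of $I(\varphi)$ over $[\nu_{j+1}^{-1},\nu_j^{-1}]$ is at most
$40\varphi_j\sqrt{L_j}$. Hence
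$$
\infty=\sum_j\varphi_j\sqrt{L_j}
=\sum_i(\varphi_i-\varphi_{i+1})\sum_{j\le i}\sqrt{L_j}
\le2\sum_i(\varphi_i-\varphi_{i+1})\sqrt{L_i}.
$$
The last series still diverges when its terms are truncated at $1$. The indices with
$\varphi_i<\nu_i^{-1/2}$ contribute at most $\sum_i\nu_i^{-1/2}\sqrt{L_i}<\infty$.
\end{proof}

From now on $X$ solves
\begin{equation}\label{E2}
\d X_t=f(X_t)\d t+\d W_t .
\end{equation}
Here Zvonkin's transform is explicit. The primitive $F(x)=\int_0^xf$ is periodic, so
$\theta(x)=\int_0^x\e^{-2F}$ is a bi-Lipschitz $C^2$-diffeomorphism of $\R$. The
process $Y_t=\theta(X_t)$ solves
\begin{equation}\label{E3}
\d Y_t=h(Y_t)\d W_t,\qquad h=\theta'\circ\theta^{-1},\qquad
h'=-2f\circ\theta^{-1}.
\end{equation}
As $h$ is Lipschitz, \eqref{E3} generates a flow of increasing homeomorphisms
\cite[Chapter 4]{Ku}, and so does \eqref{E2}. For $y\ne x$,
\begin{equation}\label{EX}
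\frac{\theta(X_t(y))-\theta(X_t(x))}{\theta(y)-\theta(x)}
=\exp\Big[\int_0^t\bar h_r\,\d W_r-\frac12\int_0^t\bar h_r^2\,\d r\Big],
\end{equation}
where $\bar h_r$ is the difference quotient of $h$ between $\theta(X_r(x))$ and
$\theta(X_r(y))$. Since $|\bar h|\le2$, for every $m\in\R$ we have
\begin{equation}\label{MO}
\E\sup_{t\le T}|X_t(y)-X_t(x)|^m\le C_m|x-y|^m .
\end{equation}
Put
$$
M_t(x)=\int_0^tf(X_r(x))\,\d W_r,\qquad M^j_t(x)=\int_0^tf_j(X_r(x))\,\d W_r .
$$
As $y\to x$, the exponent in \eqref{EX} tends to
$-2M_t(x)-2\int_0^tf(X_r(x))^2\d r$ in probability, uniformly in $t$. Passing to
a.s.\ convergent subsequences, we find a constant $C$ such that a.s., for every
$x\in\Q$, there are rationals $y_n\to x$ with
\begin{equation}\label{DQ}
\limsup_{n\to\infty}\ \sup_{t\le T}\Big|\log\frac{X_t(y_n)-X_t(x)}{y_n-x}
+2M_t(x)\Big|\le C .
\end{equation}
Our aim is therefore to show that $M_t$ is unbounded from above and from below on
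the rationals of every interval. The first step is that the martingales $M^j(x)$
are almost orthogonal for different $x$.

\begin{lem}\label{L6}
Let $j\ge1$, $N=N_j$ and $N^{-2}\le|x-y|\le N^{-1}$. Then
$$
\E\sup_{t\le T}\big|\<M^j(x),M^j(y)\>_t\big|
+\E\sup_{t\le T}\big|\<M^j(x)\>_t-\tfrac t2\big|\le CN^{-4}.
$$
\end{lem}

\begin{proof}
Write $\nu=\nu_j$, $X=X(x)$, $X'=X(y)$ and $\Phi^\pm=\sin X\pm\sin X'$. Then
$$
f_j(X)f_j(X')=\tfrac12\big\{\cos(\nu\Phi^-)-\cos(\nu\Phi^+)\big\},
$$
and the first cosine equals $1$ when $y=x$. So it suffices to prove
$\E\Gamma^*\le CN^{-4}$ for $\Gamma_t=\int_0^t\e^{\i\nu\Phi_r}\d r$, where
$\Phi=\Phi^\pm$ with $x,y$ as in the statement, or $\Phi=\Phi^+$ with $y=x$.

By It\^o's formula, $\d\Phi_r=p_r\d W_r+q_r\d r$, with $q$ bounded and
$p=\cos X\pm\cos X'$. Let $\vv=\nu^{-5/4}$. Since $\|p_r-p_{r'}\|_2\le C|r-r'|^{1/2}$,
$$
\|\Phi_{r+\vv}-\Phi_r-p_r(W_{r+\vv}-W_r)\|_2\le C\vv .
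$$
Consequently,
$$
\E\big|\E(\e^{\i\nu\Phi_{r+\vv}}|\F_r)\big|
\le\E\,\e^{-\nu^2\vv p_r^2/2}+C\nu\vv
\le\P(|p_r|\le\nu^{-1/4})+C\nu^{-1/4}.
$$
We expand $|\Gamma_t|^2$ as a double integral, and use this bound whenever the two
times differ by more than $\vv$. This gives
\begin{equation}\label{GA}
\E|\Gamma_t|^2\le C\nu^{-1/4}+C\int_0^T\P(|p_r|\le\nu^{-1/4})\,\d r .
\end{equation}
Let $S=\frac12(X+X')$ and $D=X-X'$. Then $|p|=2|\cos S\cos\frac D2|$ for $\Phi^+$,
and $|p|=2|\sin S\sin\frac D2|$ for $\Phi^-$. So $|p_r|\le\nu^{-1/4}$ implies one of
the events
$$
\{|\sin S_r|\wedge|\cos S_r|\le\nu^{-1/8}\},\qquad\{|D_r|>1\},\qquad
\{|D_r|\le2\nu^{-1/8}\},
$$
where the third is needed only for $\Phi^-$. The process $S$ is a Brownian motion
with bounded drift. By Girsanov's theorem and the Schwarz inequality, the first
event has probability at most $C\nu^{-1/16}(1+r^{-1/4})$. By \eqref{MO} with $m=12$
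and $m=-1$, the other two have probabilities at most $CN^{-12}$ and
$CN^2\nu^{-1/8}$. As $\nu=N^{200}$, \eqref{GA} yields $\E|\Gamma_t|^2\le CN^{-12}$.
Finally, $\Gamma$ is $1$-Lipschitz in time, so a grid of $N^4$ times gives
$$
\E\Gamma^*\le TN^{-4}+(N^4\cdot CN^{-12})^{1/2}\le CN^{-4}.\qedhere
$$
\end{proof}

We call the points $x+kN_j^{-2}$, $1\le k\le N_j$, the {\it $j$-children} of $x$.

\begin{lem}\label{L7}
Let $j\ge1$, $x\in\R$ and $\lambda_j=\sqrt{L_j}/(20\sqrt T)$. With probability at
least $1-CN_j^{-1/2}$ the following holds. For every $t\le T$ and each sign $\pm$,
there is a $j$-child $y$ of $x$ with
$$
\pm M^j_t(y)\ge\frac{\lambda_jt}4-\frac{\lambda_j}{N_j}-\frac1{\lambda_j}.
$$
\end{lem}

\begin{proof}
Write $N=N_j$ and $\lambda=\lambda_j$, so that $\lambda^2T=\frac12\log N$. Fix the
sign, let $y_1,\dots,y_N$ be the children, and put $m^k=\pm M^j(y_k)$. Let $\tau$ be
the first time at which $|\<m^k,m^l\>_t|\ge N^{-1}$ for some $k\ne l$, or
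$|\<m^k\>_t-\frac t2|\ge N^{-1}$ for some $k$. By Lemma \ref{L6},
$\P(\tau\le T)\le CN^{-1}$. Consider the martingales
$$
R^k_t=\exp\big[\lambda m_t^k-\tfrac12\lambda^2\<m^k\>_t\big],\qquad
\bar R_t=\frac1N\sum_{k=1}^NR^k_t .
$$
The product $R^kR^l$ equals $\exp[\lambda^2\<m^k,m^l\>]$ times a positive martingale
of mean one. Since $\<m^k\>_T\le T$,
$$
\E|\bar R_{\tau\wedge T}-1|^2\le N^{-1}\e^{\lambda^2T}+\e^{\lambda^2/N}-1
\le CN^{-1/2}.
$$
By Doob's inequality, outside an event of probability $CN^{-1/2}$ we have $\tau>T$
and $\bar R_t\ge\frac12$ for all $t\le T$. Then for each $t$ some $k$ has
$R^k_t\ge\frac12$, that is,
$$
m^k_t\ge\frac\lambda2\<m^k\>_t-\frac{\log2}\lambda
\ge\frac{\lambda t}4-\frac\lambda N-\frac1\lambda .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T}(2)$]
a) Fix $R\in\mathbb N$. Let $\G_j=N_j^{-2}\Z\cap[-R,R]$ and
$M^{\le j}=\sum_{i\le j}\alpha_iM^i$. We claim that a.s., for all large $j$ and all
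$x\in\G_{j-1}$, the conclusion of Lemma \ref{L7} holds, and every $j$-child $y$ of
$x$ satisfies
\begin{equation}\label{BC}
\big(M^{\le j-1}(y)-M^{\le j-1}(x)\big)^*\le N_j^{-1/4},\qquad
\big(M(y)-M^{\le j}(y)\big)^*\le\sqrt T .
\end{equation}

There are at most $CRN_j^{1/200}$ points $x$, and at most $CRN_j^2$ pairs $(x,y)$.
The function $\sum_{i<j}\alpha_if_i$ has Lipschitz constant at most
$2\nu_{j-1}=2N_j^{1/2}$, and $|x-y|\le N_j^{-1}$. By the BDG inequality and
\eqref{MO}, the first supremum in \eqref{BC} has $L^{12}$ norm at most
$CN_j^{-1/2}$. So the first inequality fails for a given pair with probability at
most $CN_j^{-3}$. Next, $\|\sum_{i>j}\alpha_if_i\|_\infty\le L_j^{-1/2}$. By the
exponential martingale inequality, the second one fails with probability at most
$2\e^{-L_j/2}=2N_j^{-100}$. The total probability of failure at level $j$ is thus at
most $CR(N_j^{1/200-1/2}+N_j^{-1})$, and the claim follows from the Borel--Cantelli
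lemma.

b) Fix a sample point at which the claim holds for all $R$, and at which \eqref{DQ}
holds. Let $t\in(0,T]$, let $O$ be a non-empty open interval contained in some
$(-R,R)$, and fix a sign. Choose $j_0$ so large that the claim holds for $j>j_0$,
that the lower bound in Lemma \ref{L7} is at least $\lambda_jt/8$ for $j>j_0$, and
that some $x_{j_0}\in\G_{j_0}$ satisfies
$[x_{j_0},x_{j_0}+\sum_{j>j_0}N_j^{-1}]\subset O$.

For $j>j_0$, let $x_j$ be a $j$-child of $x_{j-1}$ given by Lemma \ref{L7}. Then
$x_j\in\G_j\cap O$, and by \eqref{BC},
$$
\pm M_t^{\le j}(x_j)\ge\pm M_t^{\le j-1}(x_{j-1})-N_j^{-1/4}
+\frac t8\alpha_j\lambda_j .
$$
By Lemma \ref{L5}, $\sum_j\alpha_j\lambda_j=\infty$. Hence
$\pm M_t^{\le j}(x_j)\to\infty$, and the second inequality in \eqref{BC} gives
$\pm M_t(x_j)\to\infty$. By \eqref{DQ}, the difference quotients of $X_t$ on $O$ are
neither bounded above nor bounded away from zero. This proves the assertion for
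\eqref{E2}. As $\theta$ is bi-Lipschitz, it also holds for the flow
$\theta\circ X_t\circ\theta^{-1}$ of \eqref{E3}.

c) In dimension $d$, take either
$$
b(x)=(f(x_1),\dots,f(x_d)),\ \ \sigma={\rm Id},\qquad\text{or}\qquad
b=0,\ \ \sigma(x)={\rm diag}(h(x_1),\dots,h(x_d)).
$$
The function $h$ is bounded and bounded away from zero. So both choices satisfy
$({\bf H}_\varphi)$, by Lemma \ref{L5}, \eqref{E3} and \eqref{CON}. In both cases
$X_t(x)=(X^1_t(x_1),\dots,X^d_t(x_d))$, where each $X^i$ is a one-dimensional flow
as in b).
\end{proof}

\subsection{Proof of Theorem \ref{T}(3)}

The first assertion follows from (1). For the second, let $v_0\in C^1(\R^d)$ be
non-constant. Then $|\partial_iv_0|\ge c>0$ on some closed cube $Q$, for some $i$.
Suppose that $v_t$ is locally Lipschitz for some $t\in(0,T]$, and let $\Lambda$ be
its Lipschitz constant on the compact set $X_t(Q)$. If $x,y\in Q$ differ only in the
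$i$-th coordinate, then
$$
c|x_i-y_i|\le|v_0(x)-v_0(y)|=|v_t(X_t(x))-v_t(X_t(y))|
\le\Lambda|X_t^i(x_i)-X_t^i(y_i)| .
$$
So $(X^i_t)^{-1}$ is Lipschitz on an interval. By step b) above, this is impossible
outside a null set which depends on neither $t$ nor $v_0$.\qed

\end{document}
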